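\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{StrongMinor}{Strong Minor Lemma}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\B}{\mathcal{B}}
\newcommand{\vph}{\varphi}

\title{A Short Proof of the Characterization of $(4,2)$-Choosable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$(4,2)$-choosable} if, whenever each vertex is given a list of
four colors, we can choose two colors from each list so that adjacent vertices
get disjoint pairs. Cranston determined all such graphs, confirming a conjecture
of Meng, Puleo, and Zhu. His proof relies on a computer. We give a short,
self-contained proof that can be checked entirely by hand.
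\end{abstract}

\section{Introduction}

\subsection{History}

Graphs in this paper are finite and simple. An \emph{$a$-assignment} $L$ gives
each vertex $v$ a list $L(v)$ of $a$ colors. A \emph{$b$-fold $L$-coloring}
$\vph$ picks a $b$-element set $\vph(v)\subseteq L(v)$ for each $v$, so that
adjacent vertices get disjoint sets. A graph is \emph{$(a,b)$-choosable} if it
has a $b$-fold $L$-coloring for every $a$-assignment $L$. The \emph{core} of a
connected graph is what remains after we delete vertices of degree 1, one at a
time, until none is left. The graph $\theta_{a,b,c}$ consists of two vertices
joined by three internally disjoint paths of lengths $a$, $b$, and $c$; thus
$\theta_{2,2,2}=K_{2,3}$.

Erd\H{o}s, Rubin, and Taylor~\cite{ERT} defined $(a,b)$-choosability, and their
paper shows that the connected $(2,1)$-choosable graphs are those with core
$K_1$, $C_{2s}$, or $\theta_{2,2,2s}$. These graphs are $(2m,m)$-choosable for
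all $m$~\cite{TV}, and for odd $m$ there are no others~\cite{Voigt}. For $m=2$
the class is larger. Tuza and Voigt~\cite{TV2} showed that it contains
$K_{2,4}$. Meng, Puleo, and Zhu~\cite{MPZ} determined which minimal
non-$(2,1)$-choosable graphs it contains, and Xu and Zhu~\cite{XZ} extended their
positive results to all even $m$. Meng, Puleo, and Zhu also conjectured the full
answer for $m=2$, which Cranston~\cite{Cranston} proved.

A \emph{lollipop} is an even cycle together with a path, possibly of length 0,
that starts on the cycle and is otherwise disjoint from it. The last vertex of
the path is the \emph{root}. To \emph{attach} a lollipop at a vertex is to
identify its root with that vertex.

\begin{mainthm}[Cranston~\cite{Cranston}]
A connected graph is $(4,2)$-choosable if and only if its core has one of the
following types, with $s,t\ge1$:
(i) $K_1$;
(ii) an even cycle;
(iii) $\theta_{2,2s,2t}$;
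(iv) $\theta_{1,2s+1,2t+1}$;
(v) $K_{2,4}$;
(vi) $K_{2,3}$ with a path of even length added between two of its vertices of
degree 2;
(vii) an even cycle with one lollipop attached;
(viii) $K_{2,3}$ with one lollipop attached;
(ix) $C_4$ with a lollipop attached at each of two non-adjacent vertices.
\end{mainthm}

Equivalently, type (vi) arises from $K_{3,3}-e$ by inserting an even number of
vertices into one edge at a vertex of degree 2.

To prove sufficiency, Cranston quotes types (ii)--(v) and (vii), and a lemma on
shortening paths, from earlier papers. He reduces the remaining types to four
graphs. For three of these he sketches a proof that enumerates 39 list
assignments, and the fourth is checked only by computer. His proof of necessity
rests on nineteen list assignments.

We prove sufficiency for all nine types from three short lemmas, with no computer
and no enumeration of list assignments. For necessity we use eight list
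assignments, each verified in full, and one lemma on ears. Beyond textbook facts
on blocks and 2-connected graphs, we assume nothing.

\subsection{Proof Outline}

From now on lists have size 4, a \emph{coloring} is a 2-fold coloring from the
lists, and a \emph{pair} is a set of two colors. A graph is \emph{good} if it is
$(4,2)$-choosable, and \emph{bad} otherwise. A coloring always extends to a new
vertex of degree 1, so a connected graph is good exactly when its core is. We
often use the following observation.
\begin{equation}\label{same}
\text{Adjacent vertices with equal lists receive complementary pairs.}
\end{equation}
In particular, odd cycles are bad, so we consider only bipartite graphs.

To \emph{contract at} a vertex is to delete it and identify its neighbors,
discarding parallel edges. A \emph{strong minor} of $G$ is a graph obtained from
a subgraph of $G$ by such contractions. The next lemma appears
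in~\cite{MPZ,Cranston} and goes back to~\cite{ERT,Voigt}.

\begin{StrongMinor}
Every strong minor of a good graph is good.
\end{StrongMinor}
\begin{proof}
Subgraphs of good graphs are good. Suppose $G'$ arises from $G$ by contracting at
$v$. Given lists for $G'$, copy the list of the merged vertex to $v$ and to all
its neighbors. By~\eqref{same}, a coloring of $G$ gives all these neighbors the
same pair, so it yields a coloring of $G'$.
\end{proof}

A \emph{thread} is a path whose interior vertices have degree 2. We use
contraction only to \emph{shorten} threads, in two ways. Contracting at an
interior vertex shortens a thread by 2. Contracting at a vertex of degree 3,
where three threads of length at least 2 end, shortens each of them by 1.

As in~\cite{Cranston}, let $\B(G)$ be the collection of blocks of $G$ that
contain a cycle. Sections~\ref{one} and~\ref{many} prove necessity when
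$|\B(G)|=1$ and when $|\B(G)|\ge2$. We fix one assignment for $C_4$ and one for
$K_{2,3}$, tabulate their colorings, and read most obstructions off the two
tables. Six further assignments handle the rest. We claim no novelty for the
individual assignments. The badness of $\theta_{3,3,3}$ is from~\cite{MPZ}. Up to
renaming and restriction, our other seven assignments occur in~\cite{Cranston},
where most are credited to~\cite{MPZ}.

Section~\ref{good} proves sufficiency. The main new idea is that types (v), (vi),
(viii), and (ix) all reduce to one problem: color the two vertices on one side of
$K_{2,n}$ while avoiding a few prescribed pairs. After merging colors, we solve
this problem by counting.

\subsection{Preliminaries}

We write $1235$ for $\{1,2,3,5\}$. Within a list, a \emph{cherry} is a set of two
pairs that share a color, a \emph{star} is the set of three pairs containing a
given color, and a \emph{triangle} is the set of three pairs avoiding a given
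color. Taking complements in the list maps cherries to cherries, and exchanges
stars with triangles.

An \emph{ear} of a subgraph $H$ is a path that has two distinct ends in $H$, and
has no other vertex and no edge in $H$. Every 2-connected proper subgraph of a
2-connected graph has an ear~\cite{Whitney}. A \emph{long ear} is either an ear
of length at least 3, or a cycle that meets $H$ in exactly one vertex, which then
counts as both ends. Part (a) below is the usual forcing chain for lists of size
2, with each color doubled.

\begin{lem}\label{ear}
(a) Given a long ear with ends $x,y$ and any pairs $S,T$, we can assign lists to
its interior so that every coloring satisfies
$|\vph(x)\cap S|+|\vph(y)\cap T|\le2$. We call this \emph{setting the ear to}
$(S,T)$.

(b) Let $W$ be a connected graph in which all lists are equal, and let
$r\in V(W)$. A long ear of $W$ can be set to forbid any prescribed cherry at $r$.

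(c) A connected graph together with three internally disjoint long ears is bad.
\end{lem}
\begin{proof}
(a) Let the interior vertices be $z_1,\dots,z_k$, in order from $x$; so $k\ge2$.
Let $D_0=S$ and $D_k=T$, and let $D_1,\dots,D_{k-1}$ be disjoint pairs of new
colors. Put $L(z_i)=D_{i-1}\cup D_i$. If $\vph(x)=S$, then $\vph(z_i)=D_i$ for
all $i$, so $\vph(y)\cap T=\emptyset$. Symmetrically, if $\vph(y)=T$, then
$\vph(x)\cap S=\emptyset$.

(b) By~\eqref{same} and renaming, we may assume that the common list is $1234$
and that we must forbid $12$ and $13$ at the end $x$. If $x$ and $y$ are in the
same part of the bipartition, then $\vph(y)=\vph(x)$, and we use $(12,13)$.
Otherwise $\vph(y)$ is the complement of $\vph(x)$, and we use $(12,24)$.

(c) Apply (b) to the cherries $\{12,13\}$, $\{23,24\}$, and $\{14,34\}$.
\end{proof}

By (b), a lollipop can forbid any prescribed cherry at its root, whatever the
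list of the root.

When checking a specific assignment we identify each vertex with its pair,
writing $v=12$ for $\vph(v)=12$. A vertex is \emph{stuck} if its neighbors use at
least three colors from its list.

\section{$|\B(G)|=1$}\label{one}

We begin with the two assignments that do most of the work.

\begin{lem}\label{square}
Give the 4-cycle $v_1v_2v_3v_4$ the lists below. Every coloring matches one of
the rows A--D.
\[
\begin{array}{c|cccc}
 & v_1 & v_2 & v_3 & v_4\\
\mathrm{list} & 1234 & 1234 & 1245 & 1235\\ \hline
\mathrm{A} & 12 & 34 & 12 & 35\\
\mathrm{B} & 14 & 23 & \subset145 & \subset235\\
\mathrm{C} & 34 & 12 & 45 & 12\\
\mathrm{D} & 24 & 13 & \subset245 & \subset135
\end{array}
\]
A long ear from $v_1$ or $v_2$ to $v_4$ can be set to exclude rows A and B.
A long ear from $v_1$ or $v_2$ to $v_3$, or from $v_1$ to $v_2$, can be set to
exclude rows C and D.
\end{lem}
\begin{proof}
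If $v_1\in\{13,23\}$, then both $v_3$ and $v_4$ must use color 5, which is
impossible. The other four values of $v_1$ give the four rows. Set an ear from
$v_1$ or $v_2$ to $v_4$ to $(14,35)$ or $(23,35)$, respectively. Set an ear from
$v_1$ or $v_2$ to $v_3$ to $(24,45)$ or $(13,45)$, respectively. For an ear from
$v_1$ to $v_2$, use Lemma~\ref{ear}(b).
\end{proof}

\begin{lem}\label{k23}
Give $K_{2,3}$, with parts $\{y_1,y_2\}$ and $\{x_1,x_2,x_3\}$, the lists below.
Every coloring matches one of the rows I--III, where $*$ is unspecified.
\[
\begin{array}{c|ccccc}
 & y_1 & y_2 & x_1 & x_2 & x_3\\
\mathrm{list} & 1234 & 1256 & 1245 & 1246 & 1356\\ \hline
\mathrm{I} & \subset123 & 12 & 45 & 46 & *\\
\mathrm{II} & 23 & 25 & 14 & * & 16\\
\mathrm{III} & 23 & 26 & \subset145 & 14 & 15
\end{array}
\]
\end{lem}
\begin{proof}
If $y_2=15$, then $x_1=24$, $x_3=36$, and $y_1$ is stuck. If $y_2=16$, then
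$x_2=24$, $x_3=35$, and $y_1$ is stuck. If $y_2=56$, then $x_3=13$, $y_1=24$, and
$x_1$ is stuck. The other three values of $y_2$ give the three rows.
\end{proof}

To \emph{double} a vertex $w$ is to add a vertex $w'$ with the same neighbors.
Let $Q_3-v$ denote the cube with one vertex deleted.

\begin{lem}\label{bad}
The following graphs are bad:
\begin{itemize}
\item[(a)] $C_4$ with two internally disjoint long ears, which join the ends of
two different edges, or the ends of the two diagonals;
\item[(b)] $K_{2,3}$ with a long ear from a vertex of degree 3 to any other vertex;
\item[(c)] $K_{3,3}$, $K_{2,5}$, $\theta_{3,3,3}$, and $Q_3-v$;
\item[(d)] $C_6$ with two non-adjacent vertices doubled.
\end{itemize}
\end{lem}
\begin{proof}
(a) Label the cycle so that the ears join $v_1v_4$ and $v_1v_2$, or $v_1v_4$ and
$v_2v_3$, or $v_2v_4$ and $v_1v_3$. Together they exclude all rows of
Lemma~\ref{square}.

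(b) Use Lemma~\ref{k23}. An ear from $y_1$ to $y_2$ set to $(23,12)$ excludes all
three rows. So does an ear from $y_1$ to $x_1$ set to $(23,45)$.

(c) For $K_{3,3}$, use Lemma~\ref{k23} and add a vertex with list $1456$ adjacent
to $x_1,x_2,x_3$. It is stuck in every row.

For $K_{2,5}$, give $y_1,y_2$ the lists $1234,1567$, and give their neighbors
$x_1,\dots,x_5$ the lists $1235$, $1245$, $1267$, $1346$, $1347$. Colors 3 and 4
are symmetric, so there are four cases.
\begin{itemize}
\item If $y_1=12$, then $x_1=35$, $x_3=67$, and $y_2$ is stuck.
\item If $y_1=13$, then $x_1=25$, $x_4=46$, $x_5=47$, and $y_2$ is stuck.
\item If $y_1=34$, then $x_4=16$, $x_5=17$, and $y_2$ is stuck.
\item If $y_1=23$, then $x_1=15$, $y_2=67$, and $x_3$ is stuck.
\end{itemize}

For $\theta_{3,3,3}$, let the paths be $ux_iy_iv$. Give $u$ and $v$ the list
$1234$, give $x_1,x_2,x_3$ the lists $1245$, $2345$, $1345$, and give
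$y_1,y_2,y_3$ the lists $1345$, $1245$, $2345$. The color permutation $(1\,2\,3)$
permutes the paths, so there are two cases.
\begin{itemize}
\item If $u=12$, then $x_1=45$, $y_1=13$, $v=24$, $y_3=35$, and $x_3$ is stuck.
\item If $u=14$, then $x_1=25$, $x_3=35$, $y_3=24$, $v=13$, and $y_1$ is stuck.
\end{itemize}

View $Q_3-v$ as a cycle $y_1x_1y_2x_2y_3x_3$ with a vertex $z$ adjacent to each
$y_i$. Give $z$ the list $1234$, and give the cycle the lists $1245$, $1456$,
$2346$, $2467$, $1347$, $3457$, in order. The color permutation
$(1\,2\,3)(5\,6\,7)$ rotates the cycle, so again there are two cases.
\begin{itemize}
\item If $z=23$, then $y_2=46$, $x_1=15$, and $y_1$ is stuck.
\item If $z=24$, then $y_1=15$, $y_2=36$, and $x_1$ is stuck.
\end{itemize}

(d) Let the cycle be $w_1\cdots w_6$. In each row below, an entry with two lists
marks a doubled vertex, and gives the lists of $w_i$ and $w_i'$.
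\[
\begin{array}{c|c|c|c|c|c}
w_1&w_2&w_3&w_4&w_5&w_6\\ \hline
1245&1234,\ 1235&1345&1245&1234,\ 1235&1345\\
1345&1234,\ 1256&1246&3456&2356&1236,\ 1245
\end{array}
\]
In the first assignment, $w_1,w_3,w_4,w_6$ are symmetric up to exchanging colors
2 and 3. If $w_1=12$, then $w_2=34$, $w_2'=35$, and $w_3$ is stuck. So
$w_1\ne12$, and by symmetry $w_4\ne12$. Hence $w_3\ne45$, so neither $w_2$ nor
$w_2'$ is $13$, so $w_1\notin\{24,25\}$. Also $w_1\neq45$, by symmetry with
$w_3$. Thus $w_1$ uses color 1. By symmetry so does its neighbor $w_6$, a
contradiction.

In the second assignment, we consider each value of $w_1$.
\begin{itemize}
\item If $w_1=13$, then $w_2=24$, $w_3=16$, $w_6=26$, $w_5=35$, and $w_4$ is stuck.
\item If $w_1=14$, then $w_6'=25$, $w_5=36$, and $w_6$ is stuck.
\item If $w_1=15$, then $w_2'=26$, $w_3=14$, $w_6'=24$, and the neighbors
$w_4,w_5$ both lie in $356$.
\item If $w_1=45$, then $w_6'=12$, $w_5\subset356$, $4\in w_4$, and the neighbors
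$w_2',w_3$ both lie in $126$.
\item If $w_1=34$, then $w_2=12$. If $w_1=35$, then $w_2\subset124$ and
$w_2'\subset126$. Either way $w_3=46$, so $w_4=35$, $w_5=26$, and $w_6$ is
stuck.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{cycles}
In a good 2-connected graph, every two cycles share at least two vertices.
\end{lem}
\begin{proof}
Suppose that two cycles share at most one vertex. By 2-connectivity they are
joined by two disjoint paths that meet them only at their ends; a shared vertex
serves as a path of length 0. These paths split each cycle into two arcs of equal
parity. In the union of the cycles and paths, shorten threads until the arcs of
each cycle have lengths $1,3$ or $2,2$, and the two paths have lengths $1,1$ or
$0,2$ or $0,1$. The graph is bipartite, so lengths $0,1$ occur exactly when the
two cycles are split differently.

If both cycles are split as $1,3$, then the paths and the two arcs of length 1
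form a 4-cycle, and we have a graph in Lemma~\ref{bad}(a). If just one is, we
have a graph in Lemma~\ref{bad}(b). If neither is, we have a graph in
Lemma~\ref{bad}(d). Each contradicts the Strong Minor Lemma.
\end{proof}

\begin{thm}\label{block}
Every good 2-connected graph $G$ has one of the types (ii)--(vi).
\end{thm}
\begin{proof}
Every $\theta$-subgraph of $G$ has a path of length at most 2 among its three,
since otherwise it shortens to $\theta_{3,3,3}$. So we are done if $G$ is a cycle
or a $\theta$-graph. Otherwise $G$ contains a $\theta$-graph $H$, with branch
vertices $u$ and $v$, and an ear $R$ of $H$. If both ends of $R$ lie on one of
the three paths, then they are $u$ and $v$, by Lemma~\ref{cycles}. This leaves
two cases.

\textbf{Case 1: $R$ joins $u$ and $v$.}
The four $u,v$-paths have the same parity. If they are odd, then three of them
have length at least 3, which is impossible. So they are even, and
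Lemma~\ref{bad}(b) shows that $H\cup R=K_{2,4}$. Suppose this subgraph has an
ear. If the ear joins $u$ and $v$, then it too has length 2, and $G$ contains
$K_{2,5}$. So the ear avoids, say, $v$. With one or two edges at $u$ it forms a
cycle, and this cycle meets some 4-cycle of $K_{2,4}$ only in $u$. This
contradicts Lemma~\ref{cycles}. Thus $G=K_{2,4}$.

\textbf{Case 2: $R$ joins interior vertices of different paths.}
Now $K=H\cup R$ is a subdivision of $K_4$, with four branch vertices and six
threads. If three branch vertices lie in the same part of the bipartition, then
$K$ shortens to $Q_3-v$. So two branch vertices $x_1,x_2$ lie in one part, and
two, $y_1,y_2$, lie in the other. If the $x_1,y_1$-thread has length at least 3,
then deleting the $x_2,y_2$-thread leaves a $\theta$-graph whose three paths all
have length at least 3. Hence, by symmetry, $x_1y_1x_2y_2$ is a 4-cycle. By
Lemma~\ref{bad}(a), one of the other two threads has length 2; say it is
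$y_1x_3y_2$. So $K$ has type (vi).

Suppose $K$ has an ear. Unless its ends are interior to two disjoint threads, we
can pick a branch vertex $z$ so that both ends lie on threads at $z$, and at most
one end is a branch vertex other than $z$. The ear and the threads at $z$ then
contain a cycle. It shares at most one vertex with the cycle formed by the other
three threads, contrary to Lemma~\ref{cycles}. So the ear joins $x_3$ to an
interior vertex $y_3$ of the $x_1,x_2$-thread. The three threads from $y_3$ to
$x_1,x_2,x_3$ have equal parity. Shortening them to edges gives $K_{3,3}$, which
is bad. Thus $G=K$.
\end{proof}

\section{$|\B(G)|\ge2$}\label{many}

At cut-vertices we use Cranston's idea of forcing~\cite{Cranston}. A graph
\emph{forces a cherry at $v$} if, for some assignment, the pairs that its
colorings give $v$ all belong to a single cherry. Forcing a star and forcing a
triangle are defined in the same way. By renaming colors, we can prescribe both
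$L(v)$ and the particular cherry, star, or triangle.

\begin{lem}\label{force}
(a) Each graph of types (iii)--(vi), other than $K_{2,3}$, forces a cherry at
every vertex.

(b) At every vertex, $K_{2,3}$ forces a star and also forces a triangle.
\end{lem}
\begin{proof}
(a) If a graph obtained from $H$ by a contraction forces a cherry at every
vertex, then so does $H$. Indeed, with the lists from the proof of the Strong
Minor Lemma, each vertex of $H$ copies or complements the pair of a fixed vertex
of the smaller graph. Also, a graph of type (vi) has a spanning subgraph of type
(iv): in the notation of Case 2 above, delete the edge $x_1y_1$. So it is enough
to treat $K_{2,4}$, $\theta_{1,3,3}$, and $\theta_{2,2,4}$. Up to symmetry, these
have two, two, and four kinds of vertices.

For $K_{2,4}$, use Lemma~\ref{k23} and add a common neighbor of $y_1,y_2$ with
list $2356$. Only row I survives, so $y_2=12$ and $x_1=45$.

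For $\theta_{1,3,3}$, use Lemma~\ref{square} and add an ear from $v_1$ to $v_4$
that excludes rows A and B. This forces a cherry at $v_1$ and at $v_2$.

For $\theta_{2,2,4}$, use Lemma~\ref{square} and add a path $v_1z_1z_2z_3v_3$
with $L(z_1)=1234$. Since $z_1$ and $v_2$ get the same pair, the long ear
$z_1z_2z_3v_3$ can exclude rows C and D. This forces a cherry at $v_1$, $v_2$,
and $z_1$. For the remaining kind of vertex, view the graph as a cycle
$w_1\cdots w_6$ with $w_4$ doubled, and use these lists.
\[
\begin{array}{c|c|c|c|c|c}
w_1&w_2&w_3&w_4&w_5&w_6\\ \hline
3456&1345&1234&1246,\ 1235&1256&2456
\end{array}
\]
\begin{itemize}
\item If $w_1=35$, then $w_2=14$, $w_3=23$, $w_4'=15$, $w_5=26$, and $w_6$ is stuck.
\item If $w_1=45$, then $w_2=13$, $w_3=24$, $w_4=16$, $w_5=25$, and $w_6$ is stuck.
\item If $w_1=46$, then $w_6=25$, $w_5=16$, $w_4=24$, $w_3=13$, and $w_2$ is stuck.
\item If $w_1=34$, then $w_2=15$, so $w_3\subset234$. Also $w_6\subset256$, so
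$1\in w_5$. If $w_3$ is $24$ or $23$, then $w_4$ or $w_4'$ is stuck. So $w_3=34$,
$w_4=26$, $w_4'=25$, and $w_5$ is stuck.
\end{itemize}
Thus $w_1\in\{36,56\}$, as required.

(b) The lists of Lemma~\ref{k23} force a star at $y_2$ and a triangle at $x_1$.
Next use Lemma~\ref{square} and add a common neighbor of $v_1,v_3$ with list
$1345$. This excludes row C. So it forces a triangle at $v_1$, which has degree
3, and a star at $v_2$, which has degree 2.
\end{proof}

\begin{thm}\label{cut}
Let $G$ be a good connected graph with minimum degree at least 2. If $G$ has a
cut-vertex, then $G$ has type (vii), (viii), or (ix).
\end{thm}
\begin{proof}
Each end-block of $G$ contains a cycle through its cut-vertex. Three such cycles
would be long ears of a connected subgraph, contrary to Lemma~\ref{ear}(c). So
$G$ has exactly two end-blocks, and its blocks form a chain. If $x$ is a
cut-vertex in a block $B$, then $G$ contains a lollipop with root $x$ that meets
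$B$ only in $x$. We can use it to forbid any cherry at $x$, so $B$ does not force
a cherry at $x$. By Theorem~\ref{block} and Lemma~\ref{force}(a), each block in
$\B(G)$ is therefore a cycle or $K_{2,3}$.

Suppose that $B\in\B(G)$ contains two cut-vertices. We can forbid a cherry at
each of them. If $B=K_{2,3}$, then by symmetry the cut-vertices are $y_1,y_2$ or
$y_1,x_1$ or $x_1,x_2$. We exclude all rows of Lemma~\ref{k23} by forbidding,
respectively,
\[
y_1=23\text{ and }y_2=12;\qquad
y_1=23\text{ and }x_1=45;\qquad
x_1\in\{14,45\}\text{ and }x_2=14.
\]
So $B$ is a cycle. If an arc between its cut-vertices has length at least 3, then
this arc and the cycles of the two lollipops contradict Lemma~\ref{ear}(c). Hence
$B=C_4$, and its cut-vertices are non-adjacent.

Call a block \emph{heavy} if it is a 4-cycle of this kind, or an end-block
$K_{2,3}$. If at most one block is heavy, then $G$ has type (vii), (viii), or
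(ix). So suppose that $B$ and $B'$ are heavy, with $B$ earlier in the chain. Let
$H$ be the union of $B$ and all earlier blocks, and let $H'$ be the union of $B'$
and all later blocks. Take a shortest path, possibly of length 0, from $H$ to
$H'$, with ends $x\in V(B)$ and $x'\in V(B')$.

We claim that $H$ forces a star at $x$ and also forces a triangle at $x$. If
$B=K_{2,3}$, this is Lemma~\ref{force}(b). If $B=C_4$, use Lemma~\ref{square}
with $v_1=x$. The lollipop at $v_3$ can forbid $v_3=12$, which excludes row A and
forces a star at $v_1$. It can instead forbid $v_3=45$, which excludes row C and
forces a triangle. The same claim holds for $H'$ and $x'$.

Give every vertex of the path the list $1234$, and use $H$ to force
$1\in\vph(x)$. Use $H'$ to force $1\notin\vph(x')$ if the path has even length,
and $1\in\vph(x')$ if it has odd length. By~\eqref{same}, no coloring exists, a
contradiction.
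\end{proof}

\section{Graphs that are $(4,2)$-choosable}\label{good}

We first show that the effect of an even path on its ends can be summarized by
four colors. This is a variant of the ``damage'' formula of Meng, Puleo, and
Zhu~\cite{MPZ}, and we prove it directly.

\begin{lem}\label{path}
Given lists on a path $v_0\cdots v_n$ of even length, there are sets
$X\subseteq L(v_0)$, $Y\subseteq L(v_n)$, and $Z\subseteq L(v_0)\cap L(v_n)$,
with $Z\cap(X\cup Y)=\emptyset$ and $|X|+|Y|+|Z|=4$, such that the following
holds. Pairs $S\subset L(v_0)$ and $T\subset L(v_n)$ extend to a coloring of the
path whenever their \emph{score}
\[
|S\cap X|+|T\cap Y|+|S\cap T\cap Z|
\]
is at least 2.
\end{lem}
\begin{proof}
For each $i$, choose a bijection $L(v_i)\to L(v_{i+1})$ that fixes every common
color. Following these bijections gives four \emph{strands} $(c_0,\dots,c_n)$,
with $c_i\in L(v_i)$. Equal colors at adjacent vertices always lie on the same
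strand. If a strand is constant, put its color in $Z$. Otherwise fix an index $i$
with $c_i\ne c_{i+1}$, called its \emph{break}. If $i$ is even, call the strand
\emph{left} and put $c_0$ in $X$. If $i$ is odd, call it \emph{right} and put
$c_n$ in $Y$.

Let $I$ be the set of strands that start in $S$, and $J$ the set of those that
end in $T$. The score counts the strands in $I\cap J$, the left strands in
$I\setminus J$, and the right strands in $J\setminus I$. If it is at least 2,
then there are at least $|I\setminus J|$ strands of the last two kinds. So we can
match $I\setminus J$ with $J\setminus I$ in such a way that, whenever
$\sigma\in I\setminus J$ is matched with $\tau\in J\setminus I$, either $\sigma$
is left or $\tau$ is right.

Use the strands in $I\cap J$ at all even-indexed vertices, and the equally many
strands outside $I\cup J$ at all odd-indexed vertices. For matched strands
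$\sigma,\tau$, let $i$ be the break of $\sigma$ if $\sigma$ is left, and the
break of $\tau$ otherwise. On $v_0,\dots,v_i$ use $\sigma$ at even indices and
$\tau$ at odd indices, and on $v_{i+1},\dots,v_n$ do the reverse. Each vertex
gets two colors, and the ends get $S$ and $T$. A strand is used at two
consecutive vertices only at its own break, so this is a coloring.
\end{proof}

Suppose that four colors have weights in $\{0,1,2\}$ with sum 4. The weights are
$1,1,1,1$ or $0,0,2,2$ or $0,1,1,2$. Therefore:
\begin{equation}\label{weights}
\begin{gathered}
\text{At most two pairs have weight less than 2.}\\
\text{If two do, then they form a cherry and the weights are $0,1,1,2$.}
\end{gathered}
\end{equation}

\begin{cor}\label{lolli}
Given lists on a lollipop, there is a cherry at the root such that every pair at
the root outside this cherry extends to a coloring.
\end{cor}
\begin{proof}
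If the root lies on the cycle, regard the cycle as a path from the root to
itself, and apply Lemma~\ref{path} with $S=T$. Weight each color by the number of
the sets $X,Y,Z$ that contain it. The score is the weight of $S$,
so~\eqref{weights} applies. To move the root along an edge $uv$, take a bijection
$\pi\colon L(u)\to L(v)$ that fixes common colors. The pairs $S$ and
$L(v)\setminus\pi(S)$ are disjoint, and $S\mapsto L(v)\setminus\pi(S)$ is a
bijection that maps cherries to cherries.
\end{proof}

The next lemma is due to Meng, Puleo, and Zhu~\cite{MPZ}, and the six parallel
choices in its proof are their ``simple pairs''. We shorten the argument by first
merging colors, in the spirit of the flattening moves of~\cite{Cranston}.

\begin{lem}\label{theta}
Every $\theta_{2,2s,2t}$ is good.
\end{lem}
\begin{proof}
Let $P$ and $Q$ be the lists of the branch vertices, and $A$ the list of the
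middle vertex of a path of length 2 between them. For the other two paths, take
sets $X_j,Y_j,Z_j$ from Lemma~\ref{path}, where $j\in\{1,2\}$. We need pairs
$S\subset P$ and $T\subset Q$ such that $|(S\cup T)\cap A|\le2$ and both scores
are at least 2. From now on we work only with these sets.

If $p\in P\setminus Q$ and $q\in Q\setminus P$ are not both in $A$, rename $q$ as
$p$ in $Q$, $A$, $Y_1$, and $Y_2$. A solution for the new sets gives one for the
old sets, on changing $p$ back to $q$ in $T$. So we may assume that $A$ contains
the symmetric difference of $P$ and $Q$. In particular, $|P\cap Q|\ge2$.

Fix a bijection $\pi\colon P\to Q$ that fixes common colors, and consider the six
\emph{parallel} choices $(S,\pi(S))$. The $j$th score of such a choice is the
weight of $S$ under
\[
w_j(c)=[c\in X_j]+[\pi(c)\in Y_j]+[c\in Z_j],
\]
where a bracket is 1 if its statement holds and 0 otherwise.
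By~\eqref{weights}, each score rejects at most two parallel choices. The set $A$
rejects none if $P=Q$, and just one if $|P\cap Q|=2$. So assume $P=1234$ and
$Q=1235$. Now $A$ rejects exactly the choices $(i4,i5)$ with $i\in A\cap123$.

Hence we are done unless, up to symmetry, $A=1245$, the first score rejects
$S\in\{12,13\}$, and the second rejects $S\in\{23,34\}$. In that case the weights
of $1,2,3,4$ are $0,1,1,2$ under $w_1$, and $2,1,0,1$ under $w_2$. So color 2
adds 1 to both scores whenever $2\in S\cap T$. Further, $4\in X_1$ and
$5\in Y_1$, and either $4\in X_2$ or $5\in Y_2$. Accordingly, $(24,23)$ or
$(23,25)$ is a solution.
\end{proof}

We now come to the key lemma. Consider $K_{2,n}$ with parts $\{y_1,y_2\}$ and
$\{x_1,\dots,x_n\}$, and with lists $P=L(y_1)$, $Q=L(y_2)$, and $A_i=L(x_i)$.
A \emph{choice} $(S,T)$ consists of pairs $S\subset P$ and $T\subset Q$. The list
$A_i$ \emph{rejects} it if $|(S\cup T)\cap A_i|\ge3$. So the choice extends to a
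coloring exactly when no $A_i$ rejects it. We allow two kinds of extra
constraint:
\begin{itemize}
\item a \emph{ban at $x_i$} is a pair $e\subset A_i$, and it rejects $(S,T)$ if
$e\subseteq S\cup T$;
\item a \emph{ban at $y_1$} is a pair $e\subset P$, and it rejects $(S,T)$ if $e=S$.
\end{itemize}

\begin{lem}\label{key}
In each of the following situations, some choice is rejected by no $A_i$ and by
no ban.
\begin{itemize}
\item[(a)] $n=4$, and there are no bans.
\item[(b)] $n=3$, and there are at most two bans, either all at $y_1$ or none at $y_1$.
\item[(c)] $n=2$, and the bans are the two pairs of a cherry at $x_1$ and the two
pairs of a cherry at $x_2$.
\end{itemize}
\end{lem}
\begin{proof}
A \emph{cross pair} consists of a color $p\in P\setminus Q$ and a color
$q\in Q\setminus P$. If some cross pair lies in no $A_i$, rename $q$ as $p$ in
all lists and bans. The renaming is injective on each list, and it sends rejected
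choices to rejected choices. So we may assume that every cross pair lies in some
$A_i$. Let $k=|P\cap Q|$; there are $(4-k)^2$ cross pairs. Each $A_i$ contains at
most four of them, and at most two if it meets $P\cap Q$.

\textbf{Case 1: $k=0$.}
There are 16 cross pairs, so $n=4$ and each $A_i$ has two colors in $P$ and two
in $Q$. Choose $S$ different from the four pairs $A_i\cap P$, and $T$ different
from the four pairs $A_i\cap Q$. Each $A_i$ then has at most one color in $S$ and
at most one in $T$.

\textbf{Case 2: $k=1$.}
Let $P\cap Q=\{1\}$. There are 9 cross pairs, so $n\ge3$, and if $n=3$ then at
most one $A_i$ contains color 1. Consider the nine choices $(1p,1q)$, where $pq$
is a cross pair. A list $A_i$ rejects at most two of them, and none unless
$1\in A_i$. A ban rejects at most three. So the number rejected is at most
$4\cdot2=8$ in (a), and at most $2+2\cdot3=8$ in (b).

\smallskip
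No $A_i$ rejects a choice with $S=T$. So in the remaining cases we may assume
that every pair in $P\cap Q$ is banned. This rules out (a), and also $k=4$.

\textbf{Case 3: $k=2$.}
Let $P=1234$ and $Q=1256$, so $12$ is banned. Consider the eight choices
$(cp,cq)$ with $c\in12$, $p\in34$, and $q\in56$, and call their unions $cpq$
\emph{triples}. A list $A_i$ rejects such a choice only if it contains the
triple, and a ban rejects it only if it lies in the triple. Each $A_i$ contains
at most two triples, each pair lies in at most two, and $12$ lies in none.

We claim that $A_i$, together with $j\le2$ bans contained in $A_i$, rejects at
most $2+j$ of the eight choices. If $A_i$ contains no triple, then at most
$2j\le2+j$ are rejected. Otherwise $A_i$ meets each of $12$, $34$, and $56$. So
if a pair in $A_i$ lies in a triple, then it lies in a triple contained in $A_i$.
Each ban thus rejects at most one further choice, which proves the claim.

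Besides $12$, there is at most one ban in (b), and there are at most three in
(c). If each lies in some $A_i$, then the number of choices rejected is at most
$6+1=7$ in (b), and at most $4+3=7$ in (c). Otherwise we are in (b), with bans
$12$ and $e$ at $y_1$, where $e$ lies in no $A_i$. If $e=34$, then it rejects
none of the eight choices, and we are done. So by symmetry $e=13$. Now no $A_i$
contains $123$, and we take $(23,12)$.

\textbf{Case 4: $k=3$.}
Let $P=1234$ and $Q=1235$. Since $12$, $13$, and $23$ are banned, we are in (c).
By symmetry, $12$ and $13$ are banned at $x_1$, and $23$ is banned at $x_2$. Both
$A_1$ and $A_2$ contain $23$, so neither contains $145$. All four bans meet $23$,
so none lies in $145$. We take $(14,15)$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
A core other than $K_1$ has minimum degree at least 2, so necessity follows from
Theorems~\ref{block} and~\ref{cut}. It remains to color each type from arbitrary
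lists.

Type (i) is trivial. Corollary~\ref{lolli} gives (ii), and also (vii), since two
cherries cover at most four of the six pairs at a cut-vertex. Type (iii) is
Lemma~\ref{theta}. Type (iv) follows from the Strong Minor Lemma, by contracting
$\theta_{2,2s+2,2t+2}$ at a branch vertex. Type (v) is Lemma~\ref{key}(a).

\emph{Types (viii) and (ix).}
Here we have $K_{2,3}$ with a lollipop at $y_1$ or $x_1$, or $K_{2,2}$ with
lollipops at $x_1$ and $x_2$. By Corollary~\ref{lolli}, it is enough to color the
complete bipartite graph so that each root avoids a given cherry $\{e,f\}$. If
the root is $y_1$, ban $e$ and $f$ there. If the root is $x_i$, ban the cherry
$\{A_i\setminus e,A_i\setminus f\}$ there. Take $(S,T)$ from Lemma~\ref{key}(b)
or (c). At a root $x_i$, the set $A_i\setminus(S\cup T)$ has at least two colors,
and by the bans it is neither $e$ nor $f$. So it contains a pair other than $e$
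and $f$, as needed.

\emph{Type (vi).}
Here we have $K_{2,3}$ with an even path from $x_1$ to $x_2$. Take $X,Y,Z$ from
Lemma~\ref{path}, and weight each color by the number of these sets that contain
it. The total weight is 4. We first find a choice $(S,T)$, rejected by none of
$A_1,A_2,A_3$, such that $S\cup T$ has weight at most 2. If no color has weight
2, apply Lemma~\ref{key}(a) with $A_4=X\cup Y\cup Z$. Otherwise some color $h$
lies in $X\cap Y\subseteq A_1\cap A_2$. At most two other colors $m$ have
positive weight, and each lies in $A_1$ or $A_2$. Ban each pair $hm$ at $x_1$ or
$x_2$, accordingly, and apply Lemma~\ref{key}(b). Now $S\cup T$ either misses $h$
or contains no other color of positive weight, so its weight is at most 2.

We can therefore pick $X'\subseteq X$, $Y'\subseteq Y$, and $Z'\subseteq Z$, all
disjoint from $S\cup T$, with $|X'|+|Y'|+|Z'|=2$. Extend $(S,T)$ to a coloring
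$\vph$ of $K_{2,3}$ with $X'\cup Z'\subseteq\vph(x_1)$ and
$Y'\cup Z'\subseteq\vph(x_2)$. The pairs $\vph(x_1)$ and $\vph(x_2)$ have score
at least 2, so by Lemma~\ref{path} the coloring extends to the path.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Cranston}
D.~W. Cranston.
A characterization of $(4,2)$-choosable graphs.
arXiv:1708.05488, 2017.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor.
Choosability in graphs.
\emph{Congr. Numer.}, 26:125--157, 1980.

\bibitem{MPZ}
J.~Meng, G.~J. Puleo, and X.~Zhu.
On $(4,2)$-choosable graphs.
\emph{J. Graph Theory}, 85(2):412--428, 2017. arXiv:1404.6821.

\bibitem{TV}
Zs.~Tuza and M.~Voigt.
Every 2-choosable graph is $(2m,m)$-choosable.
\emph{J. Graph Theory}, 22(3):245--252, 1996.

\bibitem{TV2}
Zs.~Tuza and M.~Voigt.
On a conjecture of Erd\H{o}s, Rubin and Taylor.
\emph{Tatra Mt. Math. Publ.}, 9:69--82, 1996.

\bibitem{Voigt}
M.~Voigt.
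\emph{On List Colourings and Choosability of Graphs}.
Habilitationsschrift, TU Ilmenau, 1998.

\bibitem{Whitney}
H.~Whitney.
Non-separable and planar graphs.
\emph{Trans. Amer. Math. Soc.}, 34(2):339--362, 1932.

\bibitem{XZ}
R.~Xu and X.~Zhu.
Multiple list colouring of 3-choice critical graphs.
arXiv:2006.15614, 2020.

\end{thebibliography}

\end{document}
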